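\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\epsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{\bf The Tur\'an exponent of small dense subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real number $d\ge 2$, let $\cF_{d,m}$ consist of the graphs with average degree at least $d$ and order at most $m$, and write its Tur\'an exponent as $2-\frac2d+\e_d(m)$. Random graphs give $\e_d(m)\ge\frac{2}{dm}$. Jiang and Newman proved $\e_d(m)=O(d^2/m)$ for integers $d$, and an argument of Janzer, Sudakov and Tomon gives $\e_d(m)=O_d(m^{-1/2})$ for real $d$. We prove that $\e_d(m)=\Theta_d(1/m)$ for every $d$ that is not a Liouville number, and that $\e_d(m)=o(\log m/m)$ for every $d$. For integers $d$ and large $m$, we replace the factor $O(d^2)$ by $1+O(\log d/d^2)$. These bounds come from a version of the K\H{o}v\'ari--S\'os--Tur\'an theorem for real exponents. For almost every $d$, we also obtain the optimal order of the error term by forbidding a single graph.
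\end{abstract}

\section{Introduction}

We write $n(H)$ and $e(H)$ for the order and the number of edges of a graph $H$, and $\{x\}$ for the fractional part of a real number $x$. Logarithms are to the base $2$. The Tur\'an number $\ex(n,\cF)$ of a family $\cF$ is the largest size of an $n$-vertex graph with no subgraph in $\cF$. For a real $d\ge2$ and an integer $m\ge 3$, put
$$\cF_{d,m}=\{H: 1\le n(H)\le m,\ 2e(H)\ge d\,n(H)\}.$$
When $d=2$, estimating $\ex(n,\cF_{d,m})$ is the girth problem. Let $\e_d(m)$ be the infimum of those $\e$ for which $\ex(n,\cF_{d,m})=O(n^{2-\frac2d+\e})$. The deletion method gives the following lower bound.

\begin{proposition}[see \cite{JN}]\label{lower}
We have $\ex(n,\cF_{d,m})=\Omega\big(n^{2-\frac{m-2}{dm/2-1}}\big)$. Hence $\e_d(m)\ge\frac{4(d-1)}{d^2m}\ge\frac{2}{dm}$.
\end{proposition}

Verstra\"ete asked whether $\e_d(m)\to0$ as $m\to\infty$. Jiang and Newman \cite{JN} answered this for integers $d$, with the bound $\e_d(m)=O(d^2/m)$. For even $d$, Janzer's theorem on blow-ups of cycles \cite{Janzer} improves this to $O(d/m)$. Janzer, Sudakov and Tomon \cite{JST} answered the question for all real $d>2$, using the balanced trees of Bukh and Conlon \cite{BC}. Their choice of parameters gives $\e_d(m)=O_d(m^{-1/2})$. More recently, Hunter, B.~Janzer, O.~Janzer and Sudakov \cite{HJJS} completed the proof of the corresponding statement for minimum degree, where $d$ is an integer. Proposition \ref{lower} suggests the following sharp form of Verstra\"ete's question.

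\begin{question}\label{sharp}
Is $\e_d(m)=\Theta_d(1/m)$ for every real $d\ge2$?
\end{question}

Our bound depends on how well $d/2$ is approximated from below by rationals. For a real $x$, define
$$\mu_j(x)=\min_{q\in[2^j]}\{qx\}\qquad\text{and}\qquad B(x,m)=\sum_{0\le j\le \log m}\mu_j(x).$$
Note that $B(x,m)\le 1+\log m$.

\begin{theorem}[Main theorem]\label{main}
There is an absolute constant $C$ such that, for every real $d\ge2$ and every integer $m\ge3$,
$$\ex(n,\cF_{d,m})=O\big(n^{2-\frac2d+\e}\big),\qquad\text{where}\quad \e=\frac1m\left(1+C\,\frac dm+C\,\frac{\log d+B(d/2,m)}{d^2}\right).$$
\end{theorem}

An irrational number whose convergents have denominators $q_i$ is a \emph{Brjuno number} if $\sum_i(\log q_{i+1})/q_i<\infty$. Every irrational that is not a Liouville number has this property. The exceptions are therefore transcendental and form a set of Hausdorff dimension zero.

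\begin{corollary}\label{cor}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $d/2$ is rational or a Brjuno number, then $\e_d(m)=\Theta_d(1/m)$.
\item[(b)] In all cases, $\e_d(m)=o(\log m/m)$ as $m\to\infty$.
\item[(c)] If $d$ is an integer, then $\limsup_{m\to\infty} m\,\e_d(m)\le 1+O(\log d/d^2)$.
\end{enumerate}
\end{corollary}

We do not settle Question \ref{sharp} for the remaining values of $d$. The last section describes the obstacle.

For an integer $\sigma$, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} finds $K_{\sigma,m-\sigma}$ in every graph with $An^{2-1/\sigma}$ edges, where $A$ is a large constant. This subgraph has $m$ vertices and $\sigma(m-\sigma)$ edges. We deduce Theorem \ref{main} from the fact that nearly the same count holds for real $\sigma$.

\begin{theorem}\label{realKST}
For every real $\sigma\ge1$ and every positive integer $m$ there is a constant $A$ such that every $n$-vertex graph with at least $An^{2-1/\sigma}$ edges has $m$ vertices spanning at least
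$$\sigma(m-\sigma)-400\big(1+B(\sigma,m)\big)$$
edges.
\end{theorem}

Finally, under a stronger condition on $d$, one member of $\cF_{d,m}$ is enough. The condition below holds for all rational $d$, for all algebraic $d$ by Roth's theorem \cite{Roth}, and for almost all real $d$.

\begin{theorem}\label{single}
Let $d\ge 2$, and suppose that for some $\gamma>0$ we have $|d/2-p/q|\ge\gamma q^{-5/2}$ for all fractions $p/q\ne d/2$. Then there is a constant $C_d$ such that, for every large $m$, some $H\in\cF_{d,m}$ satisfies $\ex(n,H)=O(n^{2-\frac2d+\frac{C_d}{m}})$.
\end{theorem}

\section{Overview}

In a graph with many more than $n^{2-1/\sigma}$ edges, we look for large subgraphs $H$ whose \emph{cost} $\sigma n(H)-e(H)$ is small. The reduction of Erd\H{o}s and Simonovits \cite{ES} allows us to assume that $1<\sigma<2$. We then fix a subgraph, called the base, and form an auxiliary graph whose vertices and edges are small trees attached to the base and to one another. The auxiliary graph is dense for a new parameter, obtained from $\sigma$ by deleting two partial quotients $a,b$. Its subgraphs lift to the host graph, and their costs are multiplied by a factor of at most $1/2$. So the total cost is a weighted sum of the costs of the successive bases.

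This recursion is modelled on the subdivision operation in the recent proof of the rational exponents conjecture, announced by Epoch AI and presented by Conlon et al.\ \cite{rational}. Direct use of that operation gives Theorem \ref{single}, but at a cost that is linear in $b$.

The main work is to make the cost logarithmic in $b$. The base needs $b-1$ marked vertices that land together in any large set about as often as independent random vertices would. We produce them by about $\log b$ doublings of a spider. The rule for doubling, and the use of sunflowers when it fails, are adapted from the work of Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} on the Brown--Erd\H{o}s--S\'os problem. The new ingredients are the correlation inequality for the marked vertices (Lemma \ref{correlation}) and the reduction built on it (Lemma \ref{reduction}).

\section{Cost}

\begin{definition}
Let $\sigma\ge1$. The \emph{cost} of a graph $H$ is $c_\sigma(H)=\sigma n(H)-e(H)$. Let $K(\sigma,m)$ be the least $K$ for which there is a constant $A$ such that every $n$-vertex graph with at least $An^{2-1/\sigma}$ edges contains, for each $t\in[m]$, a $t$-vertex subgraph of cost at most $K$.
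\end{definition}

Only finitely many costs occur, so the least $K$ exists. Single vertices and paths show that $\sigma\le K(\sigma,m)\le(\sigma-1)m+1$.

Call a sequence of graphs $G$ \emph{$\sigma$-dense} if $e(G)/n(G)^{2-1/\sigma}\to\infty$. To prove $K(\sigma,m)\le K$, it is enough to show for each $t\in[m]$ that every $\sigma$-dense sequence has a member with a $t$-vertex subgraph of cost at most $K$. We suppress the index of the sequence and ignore finitely many members when convenient. Asymptotic notation refers to the sequence. Its implied constants may depend on the sequence and on the fixed parameters, but not on a choice of vertices in $G$.

\begin{lemma}[Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM}; see {\cite[Lemma 3.9]{rational}}]
For $0<\alpha<1$ there is $\delta>0$ such that, for every $A>0$ and all large $n$, every $n$-vertex graph with at least $An^{1+\alpha}$ edges has a regular subgraph with $n'\ge n^\delta$ vertices and at least $\delta A(n')^{1+\alpha}$ edges.
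\end{lemma}

Thus for $\sigma>1$ we need only consider sequences of regular bipartite graphs. The next lemma is the Erd\H{o}s--Simonovits reduction \cite{ES}, stated for costs.

\begin{lemma}\label{shift}
For $\sigma\ge1$ we have $K(\sigma+1,m)-(\sigma+1)^2\le K(\sigma,m)-\sigma^2$.
\end{lemma}

\begin{proof}
We seek a $t$-vertex subgraph with $c_{\sigma+1}\le K(\sigma,m)+2\sigma+1$. For $t\le2$ take a vertex or an edge. Let $t\ge 3$, and let $G$ run through a $(\sigma+1)$-dense sequence of $D$-regular bipartite graphs on $n$ vertices. Then $D^{1+1/\sigma}/n\to\infty$, so $D^2/n\to\infty$, and by convexity $G$ has $\Omega(D^4)$ four-cycles. Some edge $xy$ lies in $\Omega(D^3/n)$ of them.

The graphs between $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ have fewer than $2D$ vertices and $\Omega(D^3/n)$ edges, so they form a $\sigma$-dense sequence. In one of them, take a subgraph $H$ of order $t-2$ with $c_\sigma(H)\le K(\sigma,m)$. Adding $x$ and $y$ adds $t-1$ edges and gives a graph with $c_{\sigma+1}=c_\sigma(H)+2\sigma+1$.
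\end{proof}

\section{Doubling}

In this section, fix an integer $a\ge1$ and let $L=a+1$. The \emph{rank} of a graph $H$ is
$$r(H)=Ln(H)-ae(H).$$

\begin{definition}
Let $X_0$ be the spider with four legs of lengths $L,L,L,2$. Its center is called a \emph{mark}, its set of leaves is denoted by $W$, and the four neighbors of the leaves are called \emph{pins}. Each graph $X_j$ will have two disjoint sets $P_j,Q_j$ of $j+1$ pins each, and two further pins $x_j,y_j$. For $j=0$, assign these roles to the four pins arbitrarily. Put $S_j=W\cup P_j$.

To form $X_{j+1}$, take $X_j$ and a second copy $X_j^*$ that shares exactly $X_j[S_j]$ with it. Copies of marks and pins are again marks and pins. Using a star for objects in the second copy, set
$$P_{j+1}=Q_j\cup\{x_j^*\},\qquad Q_{j+1}=Q_j^*\cup\{x_j\},\qquad x_{j+1}=y_j,\qquad y_{j+1}=y_j^*.$$
\end{definition}

Thus $X_0\subset X_1\subset\cdots$ as induced subgraphs. The pins are independent, and each has exactly one neighbor in $W$. Hence $X_j[S_j]$ is a forest with four components and $j+1$ edges. By induction, $X_j$ has $2^j$ marks, none of them in $S_j$, and
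\begin{equation}\label{sizes}
n(X_j)=3a2^j+j+6,\qquad n(X_j)-|S_j|=3a2^j+1,\qquad r(X_j)=4L+j+2.
\end{equation}
For $U\subseteq V(X_j)\setminus W$, let $r'(U)=L|U|-ae(X_j[U\cup W])$. This function is submodular, and $r'(U)=|U|$ when $U$ consists of pins. The induction step in the next lemma follows \cite{JMMS}.

\begin{lemma}\label{rank}
Let $U\subseteq V(X_j)\setminus W$.
\begin{enumerate}
\item[(a)] We have $r'(U)\ge\min\{|U|,2\}$.
\item[(b)] If $U$ properly contains $P_j$ or $Q_j$, then $r'(U)\ge j+2$.
\item[(c)] If $U\not\subseteq P_j$, then $r'(U)\ge|U\cap P_j|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$, part (c) follows from (b), since $r'(U)-r'(U\cap P_j)\ge r'(U\cup P_j)-r'(P_j)$. We prove (a) and (b) by induction.

For $j=0$, part (b) follows from (a). Let $U'$ be the vertex set of a component of $X_0[U]$, and suppose that it sends $k$ edges to $W$. Then $r'(U')=|U'|-a(k-1)$. If $k\le1$, this is at least $|U'|$. If $k\ge2$, then $U'$ contains the center and the inner vertices of $k$ legs, so $|U'|\ge 2+(k-1)a$ and $r'(U')\ge2$. Summing over the components gives (a).

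Now let $U\subseteq V(X_{j+1})\setminus W$, and let $U_1,U_2$ be its intersections with $X_j$ and $X_j^*$. Then
$$r'(U)=r'(U_1)+r'(U_2)-|U\cap P_j|.$$
If $U$ lies in one of the two copies, (a) holds by induction. Otherwise (c) applies to both $U_1$ and $U_2$ and gives $r'(U)\ge2$.

For (b), assume by symmetry that $U\supsetneq Q_j\cup\{x_j^*\}$. If $U_1\ne Q_j$, then (b) for $U_1$ and (c) for $U_2$ give $r'(U)\ge j+3$. If $U_1=Q_j$, then $U\cap P_j=\emptyset$ and $|U_2|\ge2$, so (a) gives $r'(U)\ge(j+1)+2$.
\end{proof}

To obtain a prescribed number of marks or vertices, we allow extra copies.

\begin{definition}
A \emph{$j$-cluster} is obtained from $X_j$ by adding, for each $0\le i\le j$, some number $k_i\ge0$ of new copies of $X_i$, each sharing exactly $X_i[S_i]$ with the rest of the graph.
\end{definition}

Let $Y$ be such a cluster and put $k=\sum k_i$. Then $Y$ has $s=2^j+\sum k_i2^i$ marks, and
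\begin{equation}\label{cluster}
r(Y)=4L+j+2+k,\qquad n(Y)=3as+j+6+k\le4as+5.
\end{equation}
Every subgraph $H$ of $Y$ has nonnegative rank. Indeed, $r(H)\ge r'(V(H)\setminus W)$, with $r'$ now computed in $Y$. The contribution of $X_j$ to the right side is nonnegative by Lemma \ref{rank}(a), and that of each added copy is nonnegative by Lemma \ref{rank}(c).

We now embed clusters. An \emph{embedding} is an injective homomorphism. Let $G$ run through a sequence of $D$-regular graphs on $n$ vertices, and put
$$p=D^L/n.$$
We say that $X_j$ is \emph{tame} if, for every embedding $\psi$ of $X_j[S_j]$ and every $g\in V(G)$, only $O(1)$ embeddings of $X_j$ extend $\psi$ and map some vertex outside $S_j$ to $g$.

\begin{lemma}\label{correlation}
Suppose that $p=O(1)$, that $Dp^{2^{j+2}}\to\infty$, and that $X_0,\dots,X_j$ are tame. Let $Y$ be a $j$-cluster with $s$ marks. Then there is a random embedding of $Y$ into $G$ with the following property. For all $T,F\subseteq V(G)$ with $|T|=\Omega(pn)$ and $|F|=O(1)$, the embedding avoids $F$ and maps every mark into $T$ with probability $\Omega(p^s)$.
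\end{lemma}

\begin{proof}
We first define the distribution, without reference to $T$ or $F$. For $i\le j$ we construct weights $w_i$ on the embeddings of $X_i$, of total weight at most $1$, such that
\begin{equation}\label{flat}
w_i(\phi)\le \big(n^4D^{i+2}p^{3\cdot2^i}\big)^{-1}.
\end{equation}
Give each embedding of the tree $X_0$ the weight $(nD^{3L+2})^{-1}=(n^4D^2p^3)^{-1}$. Given $w_i$, define, for embeddings $\psi$ of $X_i[S_i]$ and $\phi$ of $X_i$,
$$\lambda_i(\psi)=\frac1{n^4D^{i+1}}+\sum_{\phi'\text{ extends }\psi}w_i(\phi'),\qquad \kappa_i(\phi)=\frac{w_i(\phi)}{\lambda_i(\phi|_{S_i})}.$$
There are at most $n^4D^{i+1}$ choices of $\psi$, so $\sum_\psi\lambda_i(\psi)\le2$. The extensions of any fixed $\psi$ have total $\kappa_i$-weight at most $1$. By \eqref{flat} and the assumptions on $p$,
\begin{equation}\label{small}
\kappa_i(\phi)\le \big(Dp^{3\cdot2^i}\big)^{-1}=o\big(p^{2^i}\big).
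\end{equation}
An embedding of $X_{i+1}$ is a pair $(\phi,\phi^*)$ of embeddings of $X_i$ that agree on $S_i$ and otherwise have disjoint images. Give it the weight $w_i(\phi)\kappa_i(\phi^*)$. The total weight is at most $1$, and \eqref{flat} holds for $i+1$.

In the same way, give an embedding of $Y$ the $w_j$-weight of its restriction to $X_j$, multiplied by the $\kappa_i$-weights of its restrictions to the added copies. The total weight is again at most $1$. So it is enough to show that the desired embeddings have weight $\Omega(p^s)$, and then to normalize.

Fix $T$ and $F$. We define families $\cA_i$ of embeddings of $X_i$ that avoid $F$, map all marks into $T$, and have total weight $\alpha_i=\Omega(p^{2^i})$. Let $\cA_0$ contain all embeddings of $X_0$ that avoid $F$ and map the mark into $T$. Embedding the spider greedily from its center shows that $\alpha_0=\Omega(p)$.

Given $\cA_i$, call an embedding $\psi$ of $X_i[S_i]$ \emph{rich} if its extensions in $\cA_i$ have $\kappa_i$-weight at least $\alpha_i/4$. Let $\cB_i$ consist of the members of $\cA_i$ whose restriction to $S_i$ is rich. Then
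$$w_i(\cA_i\setminus\cB_i)\le\sum_\psi\lambda_i(\psi)\,\alpha_i/4\le\alpha_i/2.$$
Tameness and \eqref{small} imply the following.
\begin{quote}
$(*)$ If $\psi$ is rich and $|F'|=O(1)$, then the extensions of $\psi$ in $\cA_i$ that map no vertex outside $S_i$ into $F'$ have $\kappa_i$-weight $\Omega(p^{2^i})$.
\end{quote}
Let $\cA_{i+1}$ consist of the embeddings $(\phi,\phi^*)$ with $\phi\in\cB_i$ and $\phi^*\in\cA_i$. Applying $(*)$ with $F'$ equal to the image of $\phi$ gives $\alpha_{i+1}=\Omega(p^{2^{i+1}})$.

Every member of $\cB_j$ restricts to a member of $\cB_i$ for each $i\le j$, so its restrictions to $S_0,\dots,S_j$ are all rich. Starting from these embeddings, add the remaining copies in $Y$ one at a time, applying $(*)$ with $F'$ equal to the set of vertices already used. The resulting embeddings have weight $\Omega(p^{2^j+\sum k_i2^i})=\Omega(p^s)$.
\end{proof}

\section{The reduction}

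Let $\sigma=1+\theta$ with $0<\theta<1$. Put $a=\fl{1/\theta}$ and $\theta_1=\{1/\theta\}$. If $\theta_1>0$, also put $b=\fl{1/\theta_1}$ and $\sigma'=1+\{1/\theta_1\}$.

\begin{lemma}\label{reduction}
If $\theta_1=0$, then $K(\sigma,m)\le100$. Otherwise,
$$K(\sigma,m)\le100\big(1+\theta\log\min\{b,m\}\big)+\theta\theta_1K(\sigma',m).$$
\end{lemma}

\begin{proof}
Fix $t\in[m]$ and a $\sigma$-dense sequence of $D$-regular graphs $G$ on $n$ vertices. We look for a $t$-vertex subgraph of the stated cost. We use the notation of the previous section, with this value of $a$. Note that $a\theta\le1$ and $1/a\le2\theta$. Since $\sigma\le L/a$, we have $c_\sigma(H)\le r(H)/a$, and an extension that does not increase the rank does not increase the cost. A path on $x$ vertices has cost $\theta x+1$, and can be found outside any bounded set because $D\to\infty$.

\medskip
\noindent{\bf Claim 1.} Let $X$ be a fixed graph with $r(X)\ge0$, and let $S\subseteq V(X)$ be such that $r(X[U])\ge r(X)$ for all $U\supseteq S$. Suppose that the largest number of embeddings of $X$ that agree on $S$ is unbounded along the sequence. Then infinitely many $G$ have a subgraph of cost at most $r(X)/a$ whose order lies in $(t-n(X),t]$.

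\medskip
\noindent{\it Proof of Claim 1.} If $t<n(X)$, take the empty graph. Otherwise, apply the sunflower lemma \cite{ER} to the images of the embeddings, and then the pigeonhole principle to the inverse maps on the kernel. This gives $t$ embeddings that agree on a set $U$ with $S\subseteq U\subsetneq V(X)$ and otherwise have disjoint images. Add their images one at a time, stopping before the order exceeds $t$. After the first, no image increases the rank. \hfill$\Box$

\medskip
Claim 1 applies to a path of length at most $L$, with $S$ its pair of ends. Indeed, filling a gap of length $h\le L$ changes the rank by $L(h-1)-ah=h-L\le0$. If the number of such paths between two vertices is unbounded, we get a subgraph of cost at most $4$. A disjoint path of cost at most $3$ then brings its order to $t$. So we may assume that
\begin{equation}\label{paths}
\text{any two vertices of $G$ are joined by $O(1)$ paths of length at most $L$.}
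\end{equation}
Each vertex starts $\Theta(D^L)$ paths of length $L$, so $p=O(1)$. As $1-1/\sigma=1/(L+\theta_1)$, the density assumption says that $pD^{\theta_1}\to\infty$. Hence $\theta_1>0$, which proves the first assertion. Moreover,
\begin{equation}\label{dense}
Dp^x\to\infty\qquad\text{for all }0\le x\le1/\theta_1.
\end{equation}

Put
$$\ell=1+\theta\log\min\{b,m\},\qquad J=\max\{-1,\fl{\log\min\{b,m\}}-2\}.$$
By \eqref{dense}, the assumptions on $p$ in Lemma \ref{correlation} hold for $0\le j\le J$.

\medskip
\noindent{\bf Claim 2.} Let $-1\le j\le J$, and suppose that $X_i$ is tame for $0\le i\le j$. If $x\le100a2^j$ and $|F|=O(1)$, then $G-F$ has an $x$-vertex subgraph of cost at most $51\ell$.

\medskip
\noindent{\it Proof of Claim 2.} If $x\le50a$, use a path. Otherwise $j\ge0$ and $x\ge n(X_0)$. Take the largest $i\le j$ with $n(X_i)\le x$. Build an $i$-cluster of order at most $x$ by greedily adding copies of $X_i$, then of $X_{i-1}$, and so on. By \eqref{sizes}, we add at most $33$ copies of $X_i$ and at most one copy of each earlier graph, and at most $3a$ vertices are still missing at the end. By \eqref{cluster}, the cluster has cost at most $(4L+2i+35)/a\le43+4\theta i$. Embed it in $G-F$ by Lemma \ref{correlation} with $T=V(G)$. A disjoint path of cost at most $4$ supplies the missing vertices. \hfill$\Box$

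\medskip
Suppose that some $X_j$ with $0\le j\le J$ is not tame, and take the least such $j$. By Lemma \ref{rank}(b), Claim 1 applies to $X_j$, with $S$ equal to $S_j$ together with one more vertex. It gives a subgraph of cost at most $10\ell$. Fewer than $n(X_j)\le9a2^j$ vertices are missing, and Claim 2 for $j-1$ supplies them.

So we may assume that all these graphs $X_j$ are tame. By Claim 2 we may also assume that $t>100a2^J$. Since $\min\{b,m\}<2^{J+3}$ and $t\le m$, it follows that
$$b<m,\qquad b<2^{J+3},\qquad t>12ab.$$

Let $s=b-1$. If $J\ge0$, then $2^J\le s<2^{J+3}$, so the binary expansion of $s$ gives a $J$-cluster $Y$ with exactly $s$ marks and at most $J+6$ added copies. If $J=-1$, then $s\le2$, and we let $Y$ consist of $s$ isolated marks. In this case a uniformly random embedding satisfies the conclusion of Lemma \ref{correlation}. In both cases $r(Y)/a\le16\ell$, $n(Y)+1\le6ab$, and all subgraphs of $Y$ have nonnegative rank.

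For $u\in V(G)$, let $M(u)$ be the set of vertices $v$ joined to $u$ by a path of length $L$, and fix one such path $P(u,v)=P(v,u)$. By \eqref{paths}, $\Omega(pn)\le|M(u)|\le pn$. Given an embedding $\phi$ of $Y$ and a vertex $z$, we say that $u$ is \emph{attached} to $(\phi,z)$ if $uz\in E(G)$ and, for every image $v$ of a mark, $v\in M(u)$ and $z\notin P(u,v)$.

\medskip
\noindent{\bf Claim 3.} There are pairs $(\phi,z)$ and $(\phi',z')$, and sets $V,V'$ of vertices attached to them respectively, such that $|V|=|V'|=\nu=\Theta(Dp^s)$ and the following holds. For $\Omega(p\nu^2)$ pairs $(u,u')\in V\times V'$, we have $u'\in M(u)$ and $z,z'\notin P(u,u')$.

\medskip
\noindent{\it Proof of Claim 3.} Call such pairs $(u,u')$ \emph{linked}. Choose $\phi$ by Lemma \ref{correlation}, and choose $z$ uniformly and independently. Taking $T=M(u)$ shows that each $u$ is attached with probability at least some $\pi=\Theta(p^sD/n)$. Discard each attached vertex $u$ independently, with a probability depending only on $u$, so that every vertex of $G$ lies in the remaining set $V$ with probability exactly $\pi$. Let $(\phi',z',V')$ be an independent copy of $(\phi,z,V)$.

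For $z\ne u$, only $O(D^{L-1})=o(pn)$ paths of length $L$ from $u$ contain $z$. So the expected number of linked pairs is at least
$$\pi^2\sum_u|M(u)|-O(\pi^2nD^{L-1})\ge\gamma p\pi^2n^2$$
for some constant $\gamma>0$. By independence, the outcomes with $|V|<\gamma\pi n/4$ contribute at most $(\gamma\pi n/4)\cdot pn\cdot\pi$ to this expectation. The same holds for $V'$. The expectation of $|V||V'|$ is $\pi^2n^2$. Hence some outcome has $|V|,|V'|\ge\gamma\pi n/4$ and at least $\gamma p|V||V'|/2$ linked pairs. By averaging, we may pass to subsets of size $\nu=\ce{\gamma\pi n/4}$ without lowering the density of linked pairs. By \eqref{dense}, $\nu=\Theta(Dp^s)$. \hfill$\Box$

\medskip
Let $\Gamma$ be the bipartite graph of linked pairs, on disjoint copies of $V$ and $V'$. Since $s+\sigma'=1/\theta_1$, we get $\nu p^{\sigma'}\to\infty$ from \eqref{dense}. So the graphs $\Gamma$ form a $\sigma'$-dense sequence. In particular, deleting $O(\nu)$ edges preserves this property.

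The \emph{base} $Z$ is the union of $\phi(Y)$, $\phi'(Y)$, $z$ and $z'$. The intersection of the two images has nonnegative rank, so
$$n(Z)\le12ab<t,\qquad c_\sigma(Z)\le2r(Y)/a+2\sigma\le36\ell.$$
We assign a \emph{gadget} in $G$ to each vertex and edge of $\Gamma$. The gadget of $u\in V$ is the union of the edge $zu$ and the paths $P(u,v)$ to the $s$ images of marks under $\phi$. Its \emph{interior} consists of $u$ and the inner vertices of these paths. Gadgets for $V'$ are defined in the same way. The gadget of an edge $uu'$ is $P(u,u')$, and its interior is the set of inner vertices of this path.

\medskip
\noindent{\bf Claim 4.} There are subgraphs $\Gamma'\subseteq\Gamma$, forming a $\sigma'$-dense sequence, whose gadgets have interiors disjoint from one another and from $Z$.

\medskip
\noindent{\it Proof of Claim 4.} Suppose that $g$ is in the interior of the gadget of $u\in V$, or of an edge at $u$. Then either $g=u$, or some path of length at most $L$ from $z$ to $g$ has $u$ as its second vertex. By \eqref{paths}, each $g$ allows $O(1)$ choices of $u$. The same holds on the side $V'$. So each vertex of $G$ lies in $O(1)$ interiors.

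Say that two gadgets \emph{conflict} if their interiors meet. Each gadget conflicts with $O(1)$ others. Delete the $O(1)$ vertices and edges of $\Gamma$ whose interiors meet $Z$. Also delete each edge $uu'$ for which two of the gadgets of $u$, $u'$ and $uu'$ conflict. In total, $O(\nu)$ edges are lost. Now select each gadget independently with probability $1/2$, and keep it if it is selected and no conflicting gadget is. Each remaining edge is kept, together with both of its ends, with probability $\Omega(1)$. Some outcome gives the required $\Gamma'$. \hfill$\Box$

\medskip
Consider a vertex gadget of $\Gamma'$ with $x$ interior vertices, so that $1\le x\le sa+1$. It is connected and has $x+s+1$ vertices, and each of its edges meets its interior. So adding it raises the cost by at most $\sigma x-(x+s)=\theta x-s$. If $x\le sa$, this is at most $0$. Suppose that infinitely many $\Gamma'$ have $t$ vertices with $x\le sa$. Then we add their gadgets to $Z$, stop before the order exceeds $t$, and supply the fewer than $ab$ missing vertices by Claim 2. The cost is at most $87\ell$.

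Otherwise we delete these vertices from $\Gamma'$. Now each vertex gadget adds exactly $sa+1$ vertices and raises the cost by at most
$$\theta(sa+1)-s=\theta-s\theta\theta_1=\theta\theta_1\sigma'.$$
Each edge gadget adds $a$ vertices and $a+1$ edges, and so changes the cost by $a\theta-1=-\theta\theta_1$.

Let $K'=K(\sigma',m)$. For each $0\le h\le t$, the graph $\Gamma'$ has a subgraph with $h$ vertices and exactly $e_h=\max\{0,\ce{\sigma'h-K'}\}$ edges. The union of its gadgets with $Z$ has order $n(Z)+(sa+1)h+ae_h$ and cost at most
$$36\ell+\theta\theta_1(\sigma'h-e_h)\le36\ell+\theta\theta_1K'.$$
These orders start below $t$, end at or above $t$, and increase in steps of at most $sa+1+2a\le3ab$. So one of them lies in $[t-3ab,t]$. Since $3ab\le100a2^J$, Claim 2 supplies the missing vertices at a cost of at most $51\ell$. This proves the lemma.
\end{proof}

\section{Proof of the main theorem}

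We use standard facts on continued fractions (see \cite{Khinchin}). Given $x$, put $\theta_0=\{x\}$. As long as $\theta_i\ne0$, put $a_{i+1}=\fl{1/\theta_i}$ and $\theta_{i+1}=\{1/\theta_i\}$. Let $p_i/q_i$ be the convergents, with $q_0=1$. Put $\beta_{-1}=1$ and $\beta_i=\theta_0\cdots\theta_i$. Whenever the terms are defined,
$$q_ix-p_i=(-1)^i\beta_i,\qquad a_{i+2}\beta_{i+1}\le\beta_i\le1/q_{i+1},\qquad\beta_{i+2}\le\beta_i/2,$$
and $(q_i,p_i),(q_{i+1},p_{i+1})$ form a basis of $\mathbb Z^2$. Let $I$ be the set of even $i\ge0$ for which $a_{i+2}$ is defined.

\begin{lemma}\label{CF}
Let $x$ be real.
\begin{enumerate}
\item[(a)] We have $\sum_{i\in I}\beta_i\log\min\{a_{i+2},m\}\le4B(x,m)+2$.
\item[(b)] If $y>x$, then $B(y,m)\le B(x,m)+3+\log\max\{1,m(y-x)\}$.
\item[(c)] As $m\to\infty$, we have $B(x,m)=o(\log m)$. If $x$ is rational or a Brjuno number, then $B(x,m)$ is bounded.
\end{enumerate}
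\end{lemma}

\begin{proof}
(a) Let $i\in I$ and $1\le q\le a_{i+2}/2$. Write $(q,\fl{qx})=u(q_i,p_i)+v(q_{i+1},p_{i+1})$ with integers $u,v$, so that $\{qx\}=u\beta_i-v\beta_{i+1}$. If $u\le0$, then $v\ge1$ and $\{qx\}<0$, which is impossible. So $u\ge1$ and $v\le q$, and hence $\{qx\}\ge\beta_i/2$.

Thus $\mu_j(x)\ge\beta_i/2$ whenever $i\in I$ and $2^{j+1}\le a_{i+2}$. For a fixed $j$, the sum of these $\beta_i$ is at most twice the largest of them, so it is at most $4\mu_j(x)$. Now sum over $0\le j\le\log m$. Each $i\in I$ is counted at least $\log\min\{a_{i+2},m\}-1$ times, and $\sum_{i\in I}\beta_i\le2$.

(b) Sum the inequality $\mu_j(y)\le\mu_j(x)+\min\{1,2^j(y-x)\}$ over $j$.

(c) If $x$ is rational, then $\mu_j(x)=0$ for large $j$. Suppose that $x$ is irrational. If $i$ is even and $q_i\le2^j<q_{i+2}$, then $\mu_j(x)\le\beta_i\le1/q_{i+1}$. So $\mu_j(x)\to0$, and $B(x,m)\le\sum_{i\text{ even}}(1+\log q_{i+2})/q_{i+1}$.
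\end{proof}

\begin{proof}[Proof of Theorem \ref{realKST}]
Use the continued fraction of $x=\sigma$. Lemma \ref{shift} gives $K(\sigma,m)\le\sigma^2+K(1+\theta_0,m)$. For $i\in I$, Lemma \ref{reduction} gives
$$\beta_{i-1}K(1+\theta_i,m)\le100\beta_{i-1}+100\beta_i\log\min\{a_{i+2},m\}+\beta_{i+1}K(1+\theta_{i+2},m).$$
If $I$ is finite, then at the first even $i\notin I$ we have $\theta_i=0$ or $\theta_{i+1}=0$, and so $K(1+\theta_i,m)\le100$. If $I$ is infinite, then the last term above is at most $(m+1)\beta_{i+1}$, which tends to $0$. The numbers $\beta_{i-1}$ with $i$ even have sum at most $2$. In both cases, Lemma \ref{CF}(a) yields
$$K(\sigma,m)\le\sigma^2+200+100\big(4B(\sigma,m)+2\big)=\sigma^2+400\big(1+B(\sigma,m)\big),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0\ge4$ be a large absolute constant, and put
$$\rho=\frac d2,\qquad\Lambda=\log d+B(\rho,m),\qquad\delta=C_0\left(\frac dm+\frac\Lambda{d^2}\right),\qquad\eta=\frac{1+\delta}m.$$
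We prove the theorem with $C=8C_0$, that is, with $\e=(1+8\delta)/m$.

Suppose first that $\rho\eta>1/4$. Then $\delta\ge1$, since otherwise $d/m>1/4$, which itself forces $\delta>1$. So $\e\ge4\eta>2/d$ and the bound is trivial.

Now suppose that $\rho\eta\le1/4$, and define $\sigma$ by $1/\sigma=1/\rho-\eta$. Then $\rho<\sigma\le d$, and
$$m(\sigma-\rho)=\sigma^2(1-\rho\eta)(1+\delta).$$
We have $\rho\eta\delta\le\delta/4$ and $\rho\eta=\rho/m+\delta\rho/m\le\delta/8+\delta/4$. Therefore
$$\sigma^2+d^2\delta/16\le m(\sigma-\rho)\le d^2(1+\delta).$$
By Lemma \ref{CF}(b),
$$400\big(1+B(\sigma,m)\big)\le400\big(6\Lambda+\log(1+\delta)\big)\le d^2\delta/16,$$
where the last step holds for large $C_0$ because $d^2\delta\ge C_0\Lambda\ge C_0$. So the subgraph given by Theorem \ref{realKST} has $m$ vertices and at least $\rho m$ edges. Since $2-1/\sigma=2-2/d+\eta$, the theorem follows.
\end{proof}

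Corollary \ref{cor} now follows from Proposition \ref{lower} and Lemma \ref{CF}(c). For part (c), note that $B(d/2,m)\le1/2$ when $d$ is an integer.

\section{A single forbidden graph}

For a graph $H$ with a given bipartition, form $H_k$ by replacing each edge with a path of length $k$ and adding two vertices, one joined to each of the original parts. We use the following result.

\begin{theorem}[{\cite[Theorem 1.3]{rational}}]\label{operation}
If $H$ is connected and bipartite and $\ex(n,H)=O(n^\beta)$ with $1\le\beta\le2$, then $\ex(n,H_k)=O(n^{1+\frac1{k+2-\beta}})$ for every $k\ge1$.
\end{theorem}

Call a graph \emph{$\sigma$-admissible} if it is a subgraph of a connected bipartite graph with Tur\'an number $O(n^{2-1/\sigma})$. It inherits a bipartition from that graph. Let $K^*(\sigma,m)$ be the least $K$ such that, for each $t\in[m]$, some $\sigma$-admissible graph of order $t$ has cost at most $K$. Edgeless graphs show that $K^*(\sigma,m)\le\sigma m$.

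\begin{lemma}\label{singlecost}
If $\sigma>1$ is irrational, then $K^*(\sigma,m)\le2\sigma^2+14+4\sum_{i\text{ odd}}a_{i+1}/q_i$.
\end{lemma}

\begin{proof}
If $H$ is $\tau$-admissible, then $H_1$ is $(\tau+1)$-admissible by Theorem \ref{operation}, and $c_{\tau+1}(H_1)=c_\tau(H)+2\tau+2$. Graphs of order at most $2$ have $c_{\tau+1}\le2\tau+2$. Iterating, we obtain
\begin{equation}\label{singleshift}
K^*(\tau,m)\le2\tau^2+K^*(1+\{\tau\},m)\qquad\text{for all }\tau\ge1.
\end{equation}

Next let $\tau=1/\theta_1$ and $K=K^*(\tau,m)$. If $H$ is $\tau$-admissible, then $H_{a_1+1}$ is $(1+\theta_0)$-admissible by Theorem \ref{operation}. Its order is $2+n(H)+a_1e(H)$, and its cost with respect to $1+\theta_0$ is at most $4+\theta_0\theta_1c_\tau(H)$.

Let $e_h=\max\{0,\ce{\tau h-K}\}$. Given $3\le t\le m$, take the least $h$ with $2+h+a_1e_h\ge t$, and take a $\tau$-admissible $H$ with $h$ vertices and $e_h$ edges. The order of $H_{a_1+1}$ exceeds $t$ by at most $a_1(e_h-e_{h-1})$, and $e_h-e_{h-1}\le2\tau$. Remove the excess by deleting the interiors of at most $2\tau$ of the paths, and some consecutive inner vertices of at most one more. This raises the cost by at most $2\tau\theta_0\theta_1+1\le3$. Orders $t\le2$ have cost at most $4$. By \eqref{singleshift},
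$$K^*(1+\theta_0,m)\le7+\theta_0\theta_1K\le7+4\theta_0a_2+\theta_0\theta_1K^*(1+\theta_2,m).$$
Iterate this as in the proof of Theorem \ref{realKST}, use $\beta_i\le1/q_{i+1}$, and apply \eqref{singleshift} to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $\rho=d/2$, $0<\eta<1$ and $\gamma'=(8/\gamma+65)^{-1}$. We first find an irrational $\sigma\in[\rho+\eta,\rho+2\eta]$ such that
\begin{equation}\label{dioph}
p/q-\sigma\ge\gamma'q^{-5/2}\qquad\text{for all reduced fractions }p/q>\sigma.
\end{equation}
If $p/q\ge\rho+4\eta$, this is automatic, since $p/q-\sigma\ge(p/q-\rho)/2$. The fractions in $(\rho,\rho+4\eta)$ have denominators at least $Q=\max\{1,(\gamma/(4\eta))^{2/5}\}$. Those with $y\le q<2y$ are at least $1/(4y^2)$ apart, so there are at most $1+16\eta y^2$ of them. Summing over $y=Q,2Q,4Q,\dots$, the set of excluded $\sigma$ has measure at most
$$\gamma'\sum_y\big(y^{-5/2}+16\eta y^{-1/2}\big)\le\gamma'\eta\,(8/\gamma+64)<\eta.$$
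So a suitable $\sigma$ exists.

For odd $i$, the convergents of $\sigma$ satisfy $0<p_i/q_i-\sigma<1/(a_{i+1}q_i^2)$. Thus \eqref{dioph} gives $a_{i+1}\le q_i^{1/2}/\gamma'$. The $q_i$ grow at least as fast as the Fibonacci numbers, so Lemma \ref{singlecost} gives $K^*(\sigma,m)\le K_d$, where $K_d$ does not depend on $\eta$ or $m$.

For $m>K_d$, take $\eta=K_d/m$. We obtain a graph $H$ with $m$ vertices and at least $\sigma m-K_d\ge\rho m$ edges such that $\ex(n,H)=O(n^{2-1/\sigma})$. Finally, $2-1/\sigma\le2-2/d+2K_d/m$.
\end{proof}

\section{Concluding remarks}

Removing the term $B(\sigma,m)$ from Theorem \ref{realKST} would answer Question \ref{sharp} in full. Taking $\sigma$ just below $2$, it would also give $m$ vertices spanning $2m-O(1)$ edges in every large graph with $n^{3/2-\e}$ edges, for some $\e=\e(m)>0$. This is a graph analogue of the problem, discussed in \cite{JMMS}, of obtaining a power saving with constant deficiency in the Brown--Erd\H{o}s--S\'os problem.

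Gluing constructions of the following kind cannot remove the term. Let $\cH_\sigma$ be the smallest class of graphs that contains $K_2$, is closed under taking subgraphs, and is closed under the following operation. If $H$ is the union of two induced subgraphs $H',H''\in\cH_\sigma$ whose vertex sets meet in $S$, and $c_\sigma(H[U])>c_\sigma(H[S])$ for all $U\supsetneq S$, then $H\in\cH_\sigma$. The condition on $S$ says that, in a random graph with edge probability $n^{-1/\sigma}$, every partial extension of a copy of $H[S]$ has a large expected count. Classes like this go back to Hrushovski's amalgamation constructions \cite{Hrushovski}.

\begin{proposition}
Every nonempty $H\in\cH_\sigma$ satisfies $c_\sigma(H)\ge B(\sigma,n(H))$.
\end{proposition}

\begin{proof}
We first note that every $H\in\cH_\sigma$ with at least three vertices is the union of two proper induced subgraphs, each of cost less than $c_\sigma(H)$. This follows by induction on the construction. A subgraph of a glued graph either lies in one side, or is split by the two sides. In the latter case, adding its vertices outside one side increases the cost at least as much as adding them to $S$ does, and that increase is positive.

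Now use induction on $m=n(H)$. The cases $m\le2$ are immediate. Let $m\ge3$ and $2^j\le m<2^{j+1}$, and let $H'$ be the larger of the two subgraphs. Then $q=m-n(H')$ satisfies $1\le q\le m/2<2^j$. The difference $c_\sigma(H)-c_\sigma(H')$ is positive and congruent to $q\sigma$ modulo $1$, so it is at least $\mu_j(\sigma)$. Since $n(H')\ge2^{j-1}$, induction gives $c_\sigma(H')\ge\mu_0(\sigma)+\dots+\mu_{j-1}(\sigma)$.
\end{proof}

This proposition limits the method and gives no lower bound on Tur\'an numbers. We do not know whether $m\,\e_d(m)$ is unbounded for some $d$.

The leading constant also remains open. For a large integer $d$, our bounds place the limit points of $m\,\e_d(m)$ between roughly $4/d$ and $1$. The constant $1$ comes from the term $\sigma^2$ in Theorem \ref{realKST}. That term is needed when $m$ is close to $2\sigma$, because a bipartite graph of order $m$ has at most $m^2/4$ edges. It is not clear whether it is needed for large $m$.

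\begin{question}
Is there an absolute constant $c>0$ such that $\liminf_{m\to\infty}m\,\e_d(m)\ge c$ for every $d\ge2$?
\end{question}

\end{document}
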